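# A short proof that purity fails for PGLₙ-torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antieau and Williams proved that, for each prime $p$, purity fails for $\mathrm{PGL}_p$-torsors on some smooth affine complex variety of dimension $2p+2$. We give a short proof by a computation with Chern classes. The same proof works for $\mathrm{PGL}_n$, in dimension $2n+2$, for every $n\ge 2$.

## 1. Introduction

Let $X$ be a smooth irreducible variety with function field $K$, and let $G$ be a reductive group. *Purity holds* for $H^1_{\text{ét}}(X,G)$ if every $G$-torsor over $K$ that extends to $\mathcal O_{X,x}$ for each codimension-one point $x$ also extends to $X$.

**Known results.** Colliot-Thélène and Sansuc asked whether purity always holds, and proved that it does in dimension at most 2 [CTS, Question 6.4 and Théorème 6.13]. Antieau and Williams found counterexamples on smooth affine complex varieties, first for $\mathrm{PGL}_2$ in dimension 6 [AW1], then for $\mathrm{PGL}_p$ in dimension $2p+2$ for every prime $p$ [AW2, Theorem 1.1]. They conjectured that purity fails for every non-special semisimple group [AW2, Conjecture 1.2]; see also [EKW]. For $\mathrm{PGL}_n$ with $n$ composite they gave evidence but no proof [AW2, §3.4]. I know of no later proof of their theorem, and of no proof in the composite case.

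**Theorem.** *For every integer $n\ge2$ there is a smooth irreducible affine complex variety $X$ of dimension $2n+2$ such that purity fails for $H^1_{\text{ét}}(X,\mathrm{PGL}_n)$.*

**What is new.** For prime $n$ this is the main theorem of [AW2]. The new contributions are a simpler proof and the extension to composite $n$.

The proof in [AW2] rests on a rigidity theorem for self-maps of a Postnikov stage of $B\mathrm{PGL}_p$. That theorem requires the $p$-local cohomology of Eilenberg–MacLane spaces, localization of Postnikov towers, Bott's computation of $\pi_{2p}SU(p)$, and the determination of two nonzero $k$-invariants. We use none of this, and no result of [AW1] or [AW2].

Instead, an extension of our torsor would give a vector bundle $F$ of rank $n$ on a skeleton of $BU(N)$, where $N=n(n+1)$. Modulo products and a prime dividing $n$, write $c_j(F)=d_jc_j$, where $c_j$ is the universal Chern class. Then $d_1=1$. Tensoring with a line bundle and applying one Steenrod operation show that all the $d_j$ are equal. But $d_{n+1}=0$, because $F$ has rank $n$.

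**Credits.** The plan of approximating a classifying space, cutting down by the affine Lefschetz theorem, and finding a topological obstruction is due to Antieau and Williams. Formula (1) below is a familiar tool in the study of $BPU(N)$ [To, Gu]. The Lemma below, and the use of such formulas as obstructions, are classical; see Borel and Serre [BS].

## 2. Standard facts

Torsors under $\mathrm{PGL}_r$ correspond to Azumaya algebras of degree $r$. We use three facts about these algebras.

* **(A1)** The Brauer class of a central simple algebra of degree $r$ over a field is killed by $r$. If $r=ab$ with $a,b$ coprime, the algebra is a tensor product of central simple algebras of degrees $a$ and $b$ [GS, §4.5].
* **(A2)** If an Azumaya algebra on a smooth irreducible affine variety splits over the function field, then it is $\operatorname{End}(W)$ for a vector bundle $W$ [AG, Proposition 5.3 and Theorem 7.2].
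* **(A3)** The centralizer of an Azumaya $R$-subalgebra of an Azumaya $R$-algebra is Azumaya over $R$ [AG, Theorem 3.3].

In topological statements, varieties carry the classical topology and vector bundles are complex. A map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

* **(T1)** (Affine Lefschetz theorem.) Let $Y\subset\mathbb C^s$ be a smooth connected closed subvariety of dimension $d\ge2$. A general affine hyperplane section of $Y$ is smooth of dimension $d-1$, and its inclusion in $Y$ is $(d-1)$-connected [GM, Introduction, §2.2, and Part II, Chapter 1].
* **(T2)** Let $X\to X'$ be $k$-connected and let $T$ be a CW complex. The map of homotopy sets $[T,X]\to[T,X']$ is surjective if $\dim T\le k$, and bijective if $\dim T<k$ [Ma, Chapter 10, §3].
* **(T3)** On a finite CW complex $T$, two vector bundles have isomorphic endomorphism algebra bundles if and only if they differ by tensoring with a line bundle. If $H^3(T,\mathbb Z)=0$, every bundle of matrix algebras on $T$ is the endomorphism bundle of a vector bundle. Both statements come from the cohomology sequence of $1\to\mathbb C^*\to\mathrm{GL}_r\to\mathrm{PGL}_r\to1$.

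We also need two formulas for Chern classes. Let $U$ be a vector bundle of rank $r$, and let $M$ be a line bundle with $c_1(M)^2=0$. The splitting principle gives
$$c_i(U\otimes M)=c_i(U)+(r-i+1)\,c_{i-1}(U)\,c_1(M).\tag{1}$$

For a prime $p$, let $P$ be the Steenrod operation $P^1$ if $p$ is odd, and $Sq^2$ if $p=2$. It is natural, and $P(x)=x^p$ for $x$ of degree 2. By the Cartan formula, it is a derivation on the mod $p$ cohomology of any CW complex with only even-dimensional cells.

**Lemma.** *For every vector bundle $U$ and every $i\ge1$, in mod $p$ cohomology,*
$$P\,c_i(U)=(i-1)\,c_{i+p-1}(U)+(\text{a sum of products of two or more positive-degree classes}).$$

*Proof.* By adding a trivial bundle and using naturality, we may assume that $U$ is the universal bundle of some rank $r\ge i+p-1$. Its Chern classes are the elementary symmetric polynomials $e_k$ in $x_1,\dots,x_r$, and $P$ is the reduction mod $p$ of the derivation $D=\sum_a x_a^p\,\partial/\partial x_a$.

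Let $J=(e_1,\dots,e_r)\subset\mathbb Z[e_1,\dots,e_r]$. Then $D$ preserves $J$, and hence $J^2$. The power sums $s_k=\sum_a x_a^k$ satisfy $Ds_i=i\,s_{i+p-1}$. Newton's identities give $s_k\equiv(-1)^{k-1}k\,e_k \pmod{J^2}$. Therefore
$$i\,De_i\equiv(-1)^{p-1}\,i\,(i+p-1)\,e_{i+p-1}\pmod{J^2}.$$
Cancel $i$ in the free abelian group $J/J^2$, and reduce mod $p$. ∎

## 3. The obstruction

Fix $n\ge2$, and put
$$m=n+1,\qquad N=nm.$$

**Proposition.** *Let $\mathcal A$ be a bundle of $N\times N$ matrix algebras on a manifold $X$, and suppose that its classifying map $X\to B\mathrm{PGL}_N$ is $(2n+2)$-connected. Then there is no bundle $\mathcal B$ of $n\times n$ matrix algebras on $X$ such that*
$$\mathcal B\otimes(\mathcal A^{\mathrm{op}})^{\otimes m}\cong\operatorname{End}(W)\tag{2}$$
*for some vector bundle $W$.*

*Proof.* Suppose that $\mathcal B$ and $W$ exist. Let $Z$ be the $(2n+2)$-skeleton of $BU(N)$ for the Schubert cell structure, and let $E$ be the universal bundle of rank $N$ on $Z$. All cells have even dimension, and $H^*(Z,\mathbb Z)$ is the polynomial ring on the classes $c_i=c_i(E)$, $1\le i\le N$, truncated above degree $2n+2$.

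By (T2) there is a map $f:Z\to X$ with $f^*\mathcal A\cong\operatorname{End}(E)$. By (T3), $f^*\mathcal B\cong\operatorname{End}(F)$ for a vector bundle $F$ of rank $n$. By (2) and (T3), after tensoring $F$ with a line bundle we have
$$F\otimes(E^\vee)^{\otimes m}\cong f^*W.$$
The space $X$ is simply connected and $\pi_2(X)=\pi_1(\mathrm{PGL}_N)=\mathbb Z/N$. So $H^2(X,\mathbb Z)=0$, and in particular $c_1(W)=0$. Taking first Chern classes gives $N^m(c_1(F)-c_1)=0$, and hence
$$c_1(F)=c_1\quad\text{in }H^2(Z,\mathbb Z).\tag{3}$$

Choose a prime $p$ dividing $n$. Let $I\subset H^*(Z,\mathbb F_p)$ be the ideal of positive-degree classes. Since $N\ge n+1$, the classes $c_1,\dots,c_{n+1}$ form a basis of $I/I^2$. Define $d_j\in\mathbb F_p$ by
$$c_j(F)\equiv d_j\,c_j\pmod{I^2},\qquad 1\le j\le n+1.$$
Then $d_1=1$ by (3), and $d_{n+1}=0$ because $F$ has rank $n$. We claim that, for $2\le j\le n+1$,
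$$d_j=\begin{cases}d_{j-p+1}&\text{if }j\equiv1\pmod p,\\ d_{j-1}&\text{otherwise.}\end{cases}$$
By induction this gives $d_{n+1}=d_1$, a contradiction. It remains to prove the claim.

*Case 1: $j\equiv1\pmod p$.* Put $i=j-p+1$, so that $2\le i<j$ and $i-1\equiv 1\pmod p$. The derivation $P$ preserves $I^2$. Applying the Lemma to $F$ and to $E$ gives
$$d_jc_j\equiv c_j(F)\equiv P\,c_i(F)\equiv d_i\,Pc_i\equiv d_ic_j\pmod{I^2}.$$
Thus $d_j=d_i$.

*Case 2: $j\not\equiv1\pmod p$.* Here $j\le n$, because $p$ divides $n$. Let $Z'$ be the $(2j-2)$-skeleton of $Z$, and let $T=Z'\times S^2$. Then $\dim T=2j<2n+2$. Let $h:T\to Z'\subset Z$ be the projection. We omit $h^*$ when writing cohomology classes. Let $L$ be the pullback to $T$ of the Hopf line bundle on $S^2$, and put $t=c_1(L)$. Then $t^2=0$, and $H^{2j}(T,\mathbb F_p)$ has a basis consisting of the classes $\mu t$, where $\mu$ runs over the monomials in the $c_i$ of cohomological degree $2j-2$.

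By cellular approximation there is a map $g:T\to Z$ with $g^*E\cong h^*E\otimes L$. Tensoring with $L$ does not change the endomorphism algebra, so $(fg)^*\mathcal A\cong(fh)^*\mathcal A$. By (T2), the maps $fg$ and $fh$ are homotopic. Pulling back $\mathcal B$ and using (T3), we get
$$g^*F\cong h^*F\otimes M$$
for some line bundle $M$. Taking first Chern classes and using (3) gives $c_1+Nt=c_1+n\,c_1(M)$. Since $H^2(T,\mathbb Z)$ is torsion-free, $c_1(M)=mt$.

Now $N\equiv n\equiv0$ and $m\equiv1\pmod p$. So (1) gives, in $H^*(T,\mathbb F_p)$,
$$g^*c_i=c_i+(1-i)\,c_{i-1}\,t,\tag{4}$$
$$g^*c_j(F)=c_j(F)+(1-j)\,c_{j-1}(F)\,t.\tag{5}$$

We compute the coefficient of $c_{j-1}t$ in $g^*c_j(F)$ in two ways. By (5), it is $(1-j)d_{j-1}$.

On the other hand, $c_j(F)$ is $d_jc_j$ plus a linear combination of monomials $c_{i_1}\cdots c_{i_k}$ with $k\ge2$. By (4), the coefficient of $t$ in $g^*(c_{i_1}\cdots c_{i_k})$ is
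$$\sum_{a=1}^k(1-i_a)\,c_{i_1}\cdots c_{i_a-1}\cdots c_{i_k}.$$
The terms with $i_a=1$ vanish, and the others are still products of $k\ge2$ positive-degree classes. So these monomials contribute nothing to the coefficient of $c_{j-1}t$, while $d_jc_j$ contributes $(1-j)d_j$.

Hence $(1-j)d_j=(1-j)d_{j-1}$. Since $1-j\ne0$ in $\mathbb F_p$, we get $d_j=d_{j-1}$. ∎

## 4. Proof of the Theorem

**The variety.** Embed $\mathrm{PGL}_N$ in $\mathrm{GL}_r$, with $r=N^2$, by its conjugation action on matrices. Using block-diagonal matrices, form the $\mathrm{PGL}_N$-torsor
$$V=\mathrm{GL}_{r+m}/\mathrm{GL}_m\longrightarrow Y=\mathrm{GL}_{r+m}/(\mathrm{PGL}_N\times\mathrm{GL}_m).$$
The homogeneous space $Y$ is smooth and connected, of dimension greater than $2m=2n+2$. It is affine because the subgroup $\mathrm{PGL}_N\times\mathrm{GL}_m$ is reductive.

The homotopy fibre of the classifying map $Y\to B\mathrm{PGL}_N$ is $V$. This is homotopy equivalent to the Stiefel manifold $U(r+m)/U(m)$, whose homotopy groups vanish in degrees at most $2m$. So the classifying map is $(2n+2)$-connected.

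Embed $Y$ in an affine space and cut it by general hyperplanes until the dimension is $2n+2$. By (T1), the result is a smooth connected, hence irreducible, affine variety $X$, and $X\to B\mathrm{PGL}_N$ is still $(2n+2)$-connected. Let $\mathcal A$ be the Azumaya algebra of degree $N$ on $X$ given by the restricted torsor, and let $K=\mathbb C(X)$.

**The torsor over $K$.** By (A1), we can write $\mathcal A_K\cong B\otimes_K C$ with $\deg B=n$ and $\deg C=m$. Since $n[B]=0$, $m[C]=0$ and $m=n+1$, we have
$$[B]=m[\mathcal A_K]\quad\text{in }\operatorname{Br}(K).$$
Put $\Lambda=(\mathcal A^{\mathrm{op}})^{\otimes m}$. Then
$$B\otimes_K\Lambda_K\cong\operatorname{End}_K(Q)\tag{6}$$
for a finite-dimensional $K$-vector space $Q$. We show that the $\mathrm{PGL}_n$-torsor corresponding to $B$ violates purity.

**It extends in codimension one.** Let $x\in X$ have codimension one, so that $R=\mathcal O_{X,x}$ is a discrete valuation ring. Let $Q_0\subset Q$ be the $\Lambda_R$-submodule generated by a $K$-basis of $Q$. It is finitely generated and torsion-free over $R$, hence free. By (A3), the centralizer of $\Lambda_R$ in $\operatorname{End}_R(Q_0)$ is an Azumaya $R$-algebra. Its generic fibre is the centralizer of $\Lambda_K$ in $\operatorname{End}_K(Q)$, which is $B$ by (6).

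**It does not extend to $X$.** Suppose that $\mathcal B$ is an Azumaya algebra of degree $n$ on $X$ with $\mathcal B_K\cong B$. By (6) and (A2), $\mathcal B\otimes\Lambda\cong\operatorname{End}(W)$ for a vector bundle $W$ on $X$. The underlying topological bundles then satisfy (2), contradicting the Proposition. ∎

## 5. Remarks

1. When $n=p$ is prime, only two instances of the claim are needed: Case 2 with $j=2$ and Case 1 with $j=p+1$. The whole obstruction is then $1=d_1=d_2=d_{p+1}=0$.

2. The algebra $B$ is a division algebra. Indeed, suppose that $k[\mathcal A_K]=0$ with $k\ge 1$. By (A2) and (T3), $E^{\otimes k}\cong f^*W'\otimes M$ for a vector bundle $W'$ on $X$ and a line bundle $M$ on $Z$. Since $c_1(W')=0$, we get $k\,c_1=N\,c_1(M)$, so $N$ divides $k$. Hence $[B]=m[\mathcal A_K]$ has order $n=\deg B$, and $B$ is a division algebra by (A1) and Wedderburn's theorem. So there are unramified division algebras of every degree $n\ge2$ that contain no Azumaya order. The case of prime degree is in [AW1, AW2].

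3. Arcila-Maya [AM] proved that, for coprime $1<n<m$, every topological Azumaya algebra of degree $nm$ on a CW complex of dimension at most $2n+1$ is a tensor product of algebras of degrees $n$ and $m$. So our topological obstruction cannot appear below dimension $2n+2$. She also showed that the factorization can fail in higher dimensions. Failure of purity requires more, namely that the Brauer class of the expected factor contain no algebra of degree $n$ at all.

## References

[AG] M. Auslander and O. Goldman, *The Brauer group of a commutative ring*, Trans. Amer. Math. Soc. 97 (1960), 367–409.

[AM] N. Arcila-Maya, *Decomposition of topological Azumaya algebras*, arXiv:2005.13081.

[AW1] B. Antieau and B. Williams, *Unramified division algebras do not always contain Azumaya maximal orders*, Invent. Math. 197 (2014), 47–56.

[AW2] B. Antieau and B. Williams, *Topology and purity for torsors*, Doc. Math. 20 (2015), 333–355; arXiv:1311.5273.

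[BS] A. Borel and J.-P. Serre, *Groupes de Lie et puissances réduites de Steenrod*, Amer. J. Math. 75 (1953), 409–448.

[CTS] J.-L. Colliot-Thélène and J.-J. Sansuc, *Fibrés quadratiques et composantes connexes réelles*, Math. Ann. 244 (1979), 105–134.

[EKW] E. Elmanto, G. Kulkarni and M. Wendt, *$\mathbb A^1$-connected components of classifying spaces and purity for torsors*, arXiv:2104.06273.

[GM] M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[GS] P. Gille and T. Szamuely, *Central Simple Algebras and Galois Cohomology*, Cambridge University Press, 2006.

[Gu] X. Gu, *On the cohomology of the classifying spaces of projective unitary groups*, arXiv:1612.00506.

[Ma] J. P. May, *A Concise Course in Algebraic Topology*, University of Chicago Press, 1999.

[To] H. Toda, *Cohomology of classifying spaces*, in *Homotopy Theory and Related Topics*, Adv. Stud. Pure Math. 9 (1987), 75–108.
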